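# A many-body proof of the excitonic incompressible Bose solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strongly coupled interlayer excitons form an incompressible Bose solid, with exactly one boson per site of a triangular lattice, when the lattice is anchored by an arbitrarily dilute array of wells much weaker than the exciton repulsion. The result concerns the exact continuum ground state and low-temperature states, uniformly in the sample size. This solid is not a supersolid: its one-body density matrix decays exponentially and its superfluid stiffness vanishes. Without any wells, we prove that the condensate fraction is exponentially small in the square root of the coupling. These results establish the normal exciton solid, which lies beyond the reach of Gross-Pitaevskii theory.

---

Whether a crystal with one boson per site can be phase coherent is a question going back to Penrose and Onsager [1] and Leggett [2]. Anderson argued that it can [3], while Prokof'ev and Svistunov argued that superflow requires zero-point vacancies or interstitials [4]. Interlayer excitons, with their purely repulsive interaction, offer a clean test. Conti *et al.* recently predicted an incompressible exciton supersolid from a Gross-Pitaevskii equation with the self-interaction removed [5], following a variational study [6]. That calculation fixes a square lattice and assumes both single occupancy and global coherence. It therefore cannot test either property, and it cannot reach the normal solid.

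In this letter we derive the occupancy, the incompressibility and the range of coherence from the many-body Hamiltonian. At strong coupling the incompressible Bose solid exists, and it is an insulator.

Quantum Monte Carlo simulations find a dipolar crystal [7,8] that is not superfluid when commensurate [9]. Tasaki and Watanabe proved that a charge gap excludes condensation [10], but their inequality does not say whether a gap occurs. The closest published proofs of a bosonic Mott phase are for lattice models [11,12], where the sites are given and an on-site energy produces the gap. Here almost all sites can be free of any external potential. They are created by the long-range repulsion, and the cost of a defect is collective.

We use the exciton Hamiltonian of Ref. [5] with the full interaction

$$V_{\rm XX}(r)=\frac{2e^2}{4\pi\epsilon}\left(\frac1r-\frac1{\sqrt{r^2+d^2}}\right),$$

where $d$ is the layer separation. Let $\Lambda$ be the triangular lattice with one site per exciton. Lengths are measured in its lattice constant $a$, and energies in $2e^2d^2/4\pi\epsilon a^3$. With $b=d/a$,

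$$H=-h^2\sum_{l}\nabla_l^2+\sum_{l<l'}v(|x_l-x_{l'}|)+\sum_lU(x_l),\qquad v(r)=\frac1{b^2}\left(\frac1r-\frac1{\sqrt{r^2+b^2}}\right).\tag{1}$$

For equal electron and hole masses $m^*$ we have $h^2=a\,a_B/8d^2$, where $a_B=4\pi\epsilon\hbar^2/m^*e^2$. Strong coupling means small $h$. The sample is the torus $\mathbb R^2/L\Lambda$, which has $L^2$ sites, and the interaction is summed over periodic images. We write $E_N$ for the ground-state energy of $N$ excitons and set $k_B=1$.

Incompressibility of a solid refers to adding particles at fixed lattice constant, so the lattice must be anchored [4]. We place a well on only one site in $p^2$,

$$U(x)=-w\sum_{i\in p\Lambda}u(x-i),\tag{2}$$

where $p$ is any power of 2. The shape $u$ is a $C^2$ function supported in $|x|\le1/4$, with $u(0)=1$ and $0\le u(x)\le1-|x|^2$ on that disc. The chemical potential of the classical crystal is

$$\mu_0=\tfrac12\sum_{\lambda\in\Lambda\setminus0}\left[v(|\lambda|)-\tfrac12|\lambda|\,v'(|\lambda|)\right].\tag{3}$$

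**Theorem 1.** *Fix $p$, $u$ and $b_0>0$. There are constants $c,w_0>0$ with the following property. Suppose that*

$$0<b\le b_0,\quad 0<w\le w_0,\quad 0<h\le cw^5,\quad |\mu-\mu_0|\le cw,\quad 0\le T\le cw^2h,$$

*and that $L\ge1/(cw^2)$ is a multiple of $p$. Put $\kappa=cw^3/h$. Then the grand-canonical equilibrium state of Eq. (1) satisfies the following.*

*(a) Single occupancy. With probability at least $1-e^{-\kappa}$, any given Wigner-Seitz cell contains exactly one exciton, lying within $1/10$ of the site.*

*(b) Incompressibility. We have $\langle|N-L^2|\rangle\le L^2e^{-cw^3/T}$. At $T=0$, $N=L^2$ throughout the interval of $\mu$, and for every $N$,*

$$E_N-E_{L^2}\ge\mu_0(N-L^2)+cw\,|N-L^2|.\tag{4}$$

*(c) No condensate. For $|x-y|\ge2$,*

$$0\le\langle\hat\psi^\dagger(x)\hat\psi(y)\rangle\le e^{-\kappa|x-y|}.\tag{5}$$

*(d) No superfluidity. At $T>0$ the superfluid density tends to zero as $L\to\infty$. Any twist of the boundary conditions changes $E_{L^2}$ by at most $C_he^{-\kappa L}$, with $C_h$ independent of $L$.*

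The fraction $1/p^2$ of anchored sites is arbitrarily small, and the relative well depth $w$ may vanish like $h^{1/5}$. Equation (4) gives a vacancy-interstitial gap of at least $2cw$.

The proof, given in the Supplemental Material (SM), has two parts. The first is classical and starts from the recently proved universal optimality of the triangular lattice [13]. That theorem gives the minimum energy, and Ref. [14] proves uniqueness among periodic configurations. We need in addition a positive cost for every local defect, uniformly in $L$. We obtain it by approximating a sticky-disc potential [15] with a signed sum of Gaussians, each controlled by the exciton energy.

The second part is a Peierls argument for the exciton world lines. An extra particle, a long open world line and a nonzero winding each force a large connected defect in space-time, as in the lattice models [11]. The new difficulty is that a defect couples to its surroundings through continuous displacements and the $1/r^3$ tail. We choose the region to be repaired by a maximization that makes this coupling small compared with the action gained.

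The loss of coherence does not depend on the wells. Let $N_0$ be the zero-momentum occupation in the ground state.

**Theorem 2.** *Let $U=0$ and $N=L^2$. There are constants $C,c'>0$, depending only on $b$, such that*

$$N_0/N\le Ce^{-c'/h}+C/N.\tag{6}$$

No crystalline order is assumed here. The mechanism is of Franck-Condon type. At strong coupling the forces on an exciton almost always balance, and they cannot balance both before and after a neighbor is removed.

Both theorems apply far enough out along every ray of fixed $d/r_0$ in the phase diagram of Ref. [5], where $r_0$ is the interparticle spacing and $1/h\propto\sqrt{r_0/a_B}$. We have not evaluated the constants, so the theorems do not locate the melting line or cover the particular parameters simulated there. The wells, although weak compared with the repulsion, are deep compared with the kinetic scale $h^2$. We do not prove spontaneous crystallization at $w=0$.

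At intermediate coupling the inequality of Ref. [10] still applies, because $V_{\rm XX}$ is integrable. It bounds $(E_{N+1}+E_{N-1}-2E_N)N_0$ independently of the sample size. Any condensed solid in that range must therefore lack the gap (4).

In conclusion, weakly anchored excitons at strong coupling form a Bose solid with one particle per site and a charge gap, and this solid has neither a condensate nor superflow. Its experimental signature is a plateau in the exciton density as a function of interlayer bias, at $p^2$ excitons per well, together with short-ranged photoluminescence coherence.

---

## Supplemental Material: Derivation of the bounds for the exciton Bose solid

In Steps 1–7, $C$ and the numbered constants depend only on $p$, $u$ and $b_0$. The value of $C$ may change from line to line. The constants $w_0\le1$ and $c$ are chosen last. Note that $\kappa\ge w^{-2}\ge1$.

**1. Distance from the perfect lattice.** Let $X$ be a configuration of $N$ points, with $n_i$ of them in the cell of site $i$. Put $m_i=|x-i|$ if that cell contains a single point $x$, and $m_i=\max(n_i,1)$ otherwise. Using distances on the torus, define

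$$D=\sum_im_i^2,\qquad q_i=\sum_{x\in\text{cell }i}\delta_x-\delta_i,\qquad J_{ij}=(1+|i-j|)^{-3}.$$

Cells have circumradius $1/\sqrt3$, so

$$|n_i-1|\le m_i^2,\qquad\sum_{x\in\text{cell }i}|x-i|^2\le m_i^2,\qquad\Big|\int f\,dq_i\Big|\le2m_i\|f\|_{C^1(\text{cell }i)}.\tag{S1}$$

For a radial pair potential $\varphi$, let $\varphi_L$ be its periodization and $E_\varphi(X)$ the energy per period. Define $\mu_\varphi$ by Eq. (3) with $\varphi$ in place of $v$. The excess energy

$$F_\varphi=E_\varphi(X)-E_\varphi(\Lambda)-\mu_\varphi(N-L^2)$$

is linear in $\varphi$.

Let $\|\varphi\|$ be the supremum of $(1+|x|)^3|\partial^\gamma\varphi(x)|$ over $x$ and $|\gamma|\le2$. When this is finite, put $\Phi(x)=\sum_{\lambda\in\Lambda}\varphi(x-\lambda)$. Then

$$E_\varphi(X)-E_\varphi(\Lambda)=\sum_i\int\Phi\,dq_i-\tfrac12\varphi(0)(N-L^2)+\tfrac12\sum_{i,j}\iint\varphi_L\,dq_i\,dq_j .$$

Inversion symmetry gives $\nabla\Phi(i)=0$. By (S1), the single integral is bounded by $C\|\varphi\|m_i^2$ and the double integral by $C\|\varphi\|J_{ij}m_im_j$. Since $J$ is summable,

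$$|F_\varphi|\le C\|\varphi\|D.\tag{S2}$$

We use the following special case of Ref. [13]: *for every $t>0$, no periodic planar configuration has lower energy per particle, for the potential $g_t(r)=e^{-tr^2}$, than the triangular lattice of the same density.*

At density $\rho$ the triangular lattice has energy density $\frac\rho2\sum_{\lambda\ne0}e^{-t|\lambda|^2\rho_0/\rho}$, where $\rho_0=2/\sqrt3$. Each term is convex in $\rho$, and the sum has slope $\mu_{g_t}$ at $\rho_0$. Hence $F_{g_t}\ge0$ for every $X$ and every $N$. Writing $v$ as a superposition of Gaussians gives

$$F_v=\int_0^\infty\frac{1-e^{-tb^2}}{b^2\sqrt{\pi t}}\,F_{g_t}\,dt\ge0.\tag{S3}$$

**2. Every defect costs energy.** Choose a smooth radial function $\phi$ with $\phi(1)=-1$ and

$$\phi=\phi_0\ \ (r\le0.96),\qquad\phi\ge1\ \ (r\le0.98),$$
$$\phi\ge-1+(r-1)^2\ \ (|r-1|<0.02),\qquad\phi=0\ \ (r\ge1.02).$$

Then $\phi'(1)=0$, $\mu_\phi=-3$ and $F_\phi=E_\phi(X)+3N$.

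Call a pair *close* if $r\le0.98$, and let $P$ count these pairs. Let $P'$ count the pairs with $r\le0.96$, and call their members *crowded*. A *bond* is a pair of uncrowded points with $|r-1|<0.02$. By the law of cosines, two bonds at a point make an angle greater than $56^\circ$. The number $\nu_x$ of bonds at $x$ is therefore at most 6.

Tile the torus with rhombi of side $1/2$. A tile with $k$ crowded points contains at most $k+1$ points, and $\sum k^2\le4P'$. Consequently at most $C_1P'$ pairs with $|r-1|<0.02$ involve a crowded point, with $C_1$ an absolute constant. Taking $\phi_0=C_1+1$ gives

$$F_\phi\ge P+\tfrac12\sum_x(6-\nu_x)+\sum_{\rm bonds}(r-1)^2.\tag{S4}$$

Let $G=\sum_{i\in p\Lambda}\min\{1,\operatorname{dist}(i,X)^2\}$. We claim that

$$D\le C_2(F_\phi+G).\tag{S5}$$

Fix a well $i_0$. Let $\sigma^2$ be the sum of those terms, in $G$ and on the right of (S4), that involve a well or a point within $10p$ of $i_0$.

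Suppose first that $\sigma$ is below a small constant depending on $p$. In this region every point has six bonds of length $1+O(\sigma)$, and all pair distances are at least $1-\sigma$. The six angles at a point are each at least $60^\circ-C\sigma$ and sum to $360^\circ$. Its neighbors thus form a regular hexagon up to an error $C\sigma$.

Start at the point nearest $i_0$ and follow bonds. Each step determines the next hexagon up to $C\sigma$. We obtain a unit triangular lattice $\Lambda'$ whose sites within $5p$ of $i_0$ are all occupied, up to a displacement $C\sigma$. There is no other point within $4p$, since it would form a close pair.

The well $i_0$ and a neighboring well now identify two sites of $\Lambda'$ at distance $p+O(\sigma)$. Their squared distance is an integer $j^2+jk+k^2$, so it equals $p^2$. This form is even only if $j$ and $k$ are both even. Since $p$ is a power of 2, the two sites lie along a lattice axis of $\Lambda'$. Thus $\Lambda'$ agrees locally with $\Lambda$ up to $C\sigma$, and

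$$\sum_{|i-i_0|\le p}m_i^2\le C\sigma^2 .$$

If $\sigma$ is not small, the same bound holds, because $m_i^2$ is at most $C$ times one plus the number of close pairs in cell $i$. Summing over the wells proves (S5).

Next we compare $F_\phi$ with $F_v$. Write $\phi=yY(y)$ with $y=e^{-r^2}$. The function $Y$ is smooth on $[0,1]$. Approximating it in $C^2$ by polynomials approximates $\phi$, in the norm $\|\cdot\|$, by finite linear combinations of $g_1,g_2,\dots$. Each $g_k$ is in turn approximated by the average of $g_t$ over a short interval $t\in[k,k+\varepsilon]$.

So $\phi$ is a limit of integrals $\int f(t)g_t\,dt$ with $f$ bounded and compactly supported in $[1,\infty)$. Each such $f$ is at most a constant times the weight in (S3), uniformly for $b\le b_0$. We use $F_{g_t}\ge0$ for the integral and (S2) for the remainder. A sufficiently good approximation gives

$$F_\phi\le C_3F_v+D/(4C_2).\tag{S6}$$

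Two points in one well form a close pair. Hence

$$\Delta U\equiv\sum_{x\in X}U(x)-\sum_iU(i)\ge w(G-P),$$

and (S5) yields $D\le C_2(2F_\phi+\Delta U/w)$. For $w\le1/(2C_3)$, inserting (S6) gives $F_v+\Delta U\ge wD/(2C_2)$.

Let $W(X)$ be the total potential energy minus $\mu N$, and put $c_1=1/(4C_2)$. Since $|N-L^2|\le D$, we conclude that for $|\mu-\mu_0|\le c_1w$,

$$W(X)-W(\Lambda)\ge c_1wD.\tag{S7}$$

**3. Repairing part of a configuration.** For a set $A$ of cells, let $X^A$ be $X$ with the contents of each cell in $A$ replaced by one point on its site. Then

$$W(X)-W(X^A)\ge c_1w\sum_{i\in A}m_i^2-C\sum_{i\in A,\,j\notin A}J_{ij}(m_i^2+m_j^2).\tag{S8}$$

If each cell in $A$ holds a single point, within $1/4$ of its site, then also

$$W(X)-W(X^A)\le C\sum_{i\in A}m_i^2+C\sum_{i\in A,\,j\notin A}J_{ij}m_j^2.\tag{S9}$$

Both follow from the identity

$$W(X)-W(X^A)=W(X^{A^c})-W(\Lambda)+\sum_{i\in A,\,j\notin A}\iint v_L\,dq_i\,dq_j .$$

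Choose a smooth $\tilde v\le v$ equal to $v$ for $r\ge1/4$. Since $v=\frac12\int_0^1(r^2+sb^2)^{-3/2}ds$, we can arrange $\|\tilde v\|\le C$.

A site is at least $1/2$ from every other cell. Replacing $v$ by $\tilde v$ in the cross term therefore affects only particle-particle contributions, and it lowers them. With (S1) and (S7) this gives (S8). Under the hypothesis of (S9), the replacement changes nothing on the right of the identity. Then (S1), (S2) and $1-u(x)\le C|x|^2$ give (S9).

**4. World lines and defects.** For $T>0$, write $h/T=L_t\tau$ with $L_t$ an integer and $1\le\tau\le2$. The Feynman-Kac formula [16] gives

$$Z=\int d\nu\,e^{-S/h},\qquad S=\int_0^{L_t\tau}W(X(t))\,dt .$$

The measure $d\nu$ is built as follows. At each time $k\tau$, with $k$ taken modulo $L_t$, integrate over a point set with measure $\sum_Ndx_1\cdots dx_N/N!$. Sum over the bijections between consecutive sets. Join matched points by Brownian bridges, called *legs*. A leg with unwrapped displacement $\Delta$ has weight $(4\pi h\tau)^{-1}e^{-|\Delta|^2/4h\tau}$. By (S7), $W$ grows quadratically in $N$, so $Z$ is finite.

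The quantity $Z\langle\hat\psi^\dagger(x)\hat\psi(y)\rangle$ is the same integral with two *sources*: at time zero an extra leg starts at $x$ and an extra leg ends at $y$. For $|x-y|\ge2$ these lie in different cells.

A *box* $z=(i,k)$ is cell $i$ during time slice $k$. Distance and adjacency of boxes refer to the maximum metric on $\mathbb Z_L^2\times\mathbb Z_{L_t}$. We assign to each box the cost

$$\eta_z=|n_z-1|+\chi_z+I_z+\sum_{\omega\text{ starting in }z}s(\omega).$$

Here $n_z$ counts the legs starting in $z$, $I_z=\int m_i^2\,dt$ over the slice, and $s(\omega)=\max_t|\omega(t)-i|^2$ for the unwrapped leg. We set $\chi_z=1$ if a leg from another cell enters $z$, and $\chi_z=0$ otherwise.

A box is *regular* if $\eta_z<1/100$. It then contains exactly one leg, which stays within $1/10$ of the site. A *defect* is a connected component of irregular boxes. Its *span* is the largest number of distinct values that one of the three coordinates takes on it. Let $R_z$ be the span of the defect containing $z$, with $R_z=0$ for regular boxes.

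A leg that leaves its cell visits only irregular boxes, so it stays in one defect. For a defect $\mathcal C$, let $n^+_{ik}$ and $n^-_{ik}$ count its legs that start and end, respectively, in cell $i$ at time $k\tau$. Boxes bordering $\mathcal C$ are regular, so without sources

$$n^+_{ik}-\mathbf 1_{(i,k)\in\mathcal C}=n^-_{ik}-\mathbf 1_{(i,k-1)\in\mathcal C}.\tag{S10}$$

This has three consequences.

(i) Summing over $i$ shows that the charge $\sum_{i:(i,k)\in\mathcal C}(n_{(i,k)}-1)$ is independent of $k$. A charged defect therefore has span at least $L_t$. The charges add up to $N-L^2$.

(ii) Summing over $k$ shows that equally many legs of $\mathcal C$ start and end in each cell. A defect of span less than $L$ can be unwrapped into the plane, so the site-to-site displacements of its legs cancel. It contributes no winding.

(iii) The two boxes directly before and after a source cannot both be regular. For the defect containing one of them, the left side of (S10) exceeds the right by $1$ at $x$ and by $-1$ at $y$. The two sides have equal sums over $i$ and $k$. One defect must therefore touch both sources, and its span is at least $|x-y|/2$.

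**5. Weight of a region that can be repaired.** Call a set $A$ of boxes *closed* if any two adjacent boxes, one inside and one outside, are both regular. No leg then passes between $A$ and its complement within a slice. Define

$$\eta(A)=\sum_{z\in A}\eta_z,\qquad B(A)=\sum_{z\in A,\,z'\notin A}K_{zz'}(\eta_z+\eta_{z'}).$$

Here $K_{zz'}=J_{ij}$ for boxes in the same slice, $K_{zz'}=1$ for consecutive boxes of the same cell, and $K_{zz'}=0$ otherwise.

We show that there are $\alpha=c_2w$ and $\theta=c_3w$ such that, for every nonempty $A$,

$$\frac1Z\int d\nu\;e^{-S/h}\,e^{2\alpha\eta(A)/h}\;\mathbf 1\big[A\text{ closed},\ B(A)\le\theta\eta(A)\big]\le(C/h)^{|A|}.\tag{S11}$$

This also holds with sources in the numerator, provided the four boxes directly before and after them lie in $A$.

Fix the *outer* legs, meaning those that start outside $A$. Each temporal boundary face of $A$ carries one endpoint of an outer leg, within $1/10$ of the site. The measure factorizes into the outer legs and an integral over the inner points and legs.

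Let $S_0$ be the action with one static particle on the site of every box of $A$. Put $B_0=\sum_{z\in A,z'\notin A}K_{zz'}\eta_{z'}\le B(A)$. Both $S_0$ and $B_0$ depend only on the outer legs.

*Lower bound for the inner integral in $Z$.* Keep only configurations with one leg in each box of $A$. Require each free endpoint to lie within $\sqrt h$ of its site, and each leg to stay within $\sqrt h$ of the straight path between its endpoints. The last condition has bridge probability at least $1/C$.

There are $|A|$ legs and at most $|A|$ free endpoints, so the factors $1/h$ from the legs compensate the endpoint areas $\pi h$. The squared displacements of the fixed endpoints sum to at most $B_0$. By (S9), $S\le S_0+Ch|A|+CB_0$. The inner integral is therefore at least

$$C^{-|A|}e^{-(S_0+C_4B_0)/h}.\tag{S12}$$

*Upper bound for the inner integral in (S11).* Let $o(\omega)=\max_t|\omega(t)-\omega(0)|$, with $t$ measured from the start of the slice. At every $t$,

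$$s(\omega)^{1/2}\le\operatorname{dist}(\omega(t),\Lambda)+2o(\omega).$$

Square this, sum over the inner legs and integrate in time. By (S1), $\sum s\le2\sum_AI_z+8\sum o^2$.

A leg that leaves its cell has $s\ge1/4$ and visits at most $Cs$ cells, so $\sum_A\chi_z\le C\sum s$. In each slice of $A$, $\sum|n_z-1|$ exceeds $\sum|n_i(t)-1|$ by at most twice the number of such legs. Altogether,

$$\eta(A)\le C_5\Big(\sum_{z\in A}I_z+\sum_{\rm inner}o^2\Big).$$

Put $\alpha=c_1w/(4C_5)$. Integrating (S8) in time gives

$$S\ge S_0+4\alpha\eta(A)-c_1w\sum o^2-C_6B(A).$$

Choose $\theta=\alpha/(C_4+C_6)$. The integrand in (S11) is then at most

$$e^{-(S_0+C_4B_0)/h}\exp\Big[-\frac\alpha h\sum_{z\in A}|n_z-1|+\frac{c_1w}h\sum o^2\Big].\tag{S13}$$

Now $o$ is at most $|\Delta|$ plus the maximum of a centered bridge, which has a Gaussian tail on the scale $\sqrt h$. For small $w_0$, a leg from cell $i$ to cell $j$ with the extra factor $e^{c_1wo^2/h}$ thus has weight at most

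$$\frac Ch\sum_{\rm images}e^{-|\Delta|^2/16h}\le\frac Ch\,\Pi_{ij},$$

where $\Pi$ is a fixed stochastic matrix on the cells.

Suppose $n'_j$ inner legs of a slice end in cell $j$. The sum over bijections of the product of the $\Pi_{ij}$ equals $\prod_jn'_j!$ times the probability that independent $\Pi$-jumps produce these occupations. It is therefore at most $\prod_jn'_j!$.

Integrating $n$ free points over a cell gives at most $1/n!$, since the cell area is below 1. The factorials cancel, except for one factor $n+1$ at the source $y$. The integral of the second factor in (S13) is thus at most

$$\prod_{z\in A}\ \sum_{n\ge0}(n+1)(C/h)^ne^{-\alpha|n-1|/h}\le(C/h)^{|A|},$$

where we used $h\le cw^5$. Comparing with (S12) and integrating over the outer legs proves (S11).

**6. Every defect lies in such a region.** Let $\ell\ge6$ be a multiple of 3, to be fixed below. Divide space-time into a grid of *blocks* with sides between $\ell$ and $2\ell$. Put $\delta=1/200$.

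Given an irregular box $z_0$, consider the connected sets $\Gamma$ of blocks that contain it. Choose one that maximizes

$$\eta(\Gamma)-\delta|\Gamma|,$$

where $|\Gamma|$ counts blocks. The single block containing $z_0$ gives a positive value, so $\eta(\Gamma)\ge\delta|\Gamma|$. By maximality, every connected set $\Sigma$ of blocks that meets or touches $\Gamma$ satisfies

$$\eta(\Sigma\setminus\Gamma)\le\delta|\Sigma|.\tag{S14}$$

Let $\partial\Gamma$ be the layer of blocks adjacent to $\Gamma$. It has at most $26|\Gamma|$ blocks. By (S14), all its boxes are regular and $\eta(\partial\Gamma)\le26\eta(\Gamma)$. Hence $\Gamma$ contains the entire defect of $z_0$, and $|\Gamma|\ge R_{z_0}/2\ell$.

For integers $\ell/3\le r<2\ell/3$, let $A_r$ consist of the boxes within distance $r$ of $\Gamma$. Its boundary lies in $\partial\Gamma$, so $A_r$ is closed. It contains all boxes adjacent to the defect, and $|A_r|\le216\ell^3|\Gamma|$.

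We average $B(A_r)$ over $r$. There are three kinds of terms.

- A pair at distance $j<\ell/3$ is separated by at most $j$ values of $r$, and only if both boxes lie in $\partial\Gamma$. Since $K$ decays as $j^{-3}$ within a slice, these pairs contribute at most $C\ell^{-1}\ln\ell\;\eta(\partial\Gamma)$.

- For pairs at distance at least $\ell/3$, the terms whose cost belongs to a box of $\Gamma\cup\partial\Gamma$ contribute at most $C\ell^{-1}\eta(\Gamma\cup\partial\Gamma)$.

- The remaining terms couple a block $Q\subset\Gamma\cup\partial\Gamma$ to the costs in blocks $Q'$ outside this set and in the same time layer. At block distance $j$, the contribution is at most $C\ell^{-1}j^{-3}\eta(Q')$. Apply (S14) to squares of blocks centered on $Q$. The blocks $Q'$ within distance $2^k$ have total cost at most $C\delta4^k$. Summing dyadically gives $C\delta/\ell$ for each $Q$.

Since $\delta|\Gamma|\le\eta(\Gamma)$, some $r$ satisfies

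$$B(A_r)\le C\,\frac{\ln\ell}{\ell}\,\eta(\Gamma)\le\theta\,\eta(A_r),$$

provided $\ell$ is a sufficiently large constant times $w^{-5/4}$. For small $c$, the hypotheses of Theorem 1 ensure $L,L_t\ge\ell$.

At most $C^n$ connected sets of $n$ blocks contain $z_0$. Also $(1+\eta_{z_0})^2\le e^{\alpha\eta(A_r)/h}$ and $\eta(A_r)\ge\delta|\Gamma|$. Summing (S11) over $\Gamma$ and $r$ therefore gives, for $R\ge1$,

$$\big\langle(1+\eta_{z_0})^2\,\mathbf 1[R_{z_0}\ge R]\big\rangle\le\sum_{n\ge R/2\ell}C^n\ell\,(C/h)^{216\ell^3n}e^{-\alpha\delta n/h}.$$

The condition $h\le cw^5$ implies $h\ln(C/h)\le Cc^{19/20}w^{19/4}$, while $\ell^3\le Cw^{-15/4}$. For small $c$, each term is thus at most $e^{-\alpha\delta n/2h}$, and

$$\big\langle(1+\eta_{z_0})^2\,\mathbf 1[R_{z_0}\ge R]\big\rangle\le e^{-\alpha\delta R/(8\ell h)}\le e^{-4\kappa R}.\tag{S15}$$

By (iii), the same bound holds for the source integral divided by $Z$, when $z_0$ is either box directly before or after $x$.

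**7. Proof of Theorem 1.** Part (a) is (S15) with $R=1$. Part (c) follows from (iii), which gives the bound $2e^{-2\kappa|x-y|}$. Both estimates pass to the limit $T\to0$ at fixed $L$.

For (b), statement (i) gives

$$|N-L^2|\le\sum_i\eta_{(i,0)}\mathbf 1[R_{(i,0)}\ge L_t].$$

Since $L_t\ge h/2T$, the expectation is at most $L^2e^{-2cw^3/T}$. Letting $T\to0$ shows that $N=L^2$ is the only minimizer of $E_N-\mu N$. The choices $\mu=\mu_0\pm cw$ give Eq. (4).

For (d), statement (ii) bounds the winding vector by $|\mathbf M|\le C\sum_z\eta_z\mathbf 1[R_z\ge L]$. Hence

$$\langle|\mathbf M|^2\rangle\le C(L^2L_t)^2e^{-4\kappa L}.$$

The superfluid density is proportional to $T\langle|\mathbf M|^2\rangle$ [17], so it vanishes as $L\to\infty$.

For the ground state, let $Z_\vartheta(\beta)$ and $E(\vartheta)$ be the partition function and the lowest energy at $N=L^2$ with twist $\vartheta$. The twist inserts $e^{i\vartheta\cdot\mathbf M}$ into the path integral. Thus $Z_\vartheta\le Z_0$ and $E(\vartheta)\ge E(0)$.

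Take $\beta=1/T=e^{2\kappa L}/h$. Then $\mathbf M\ne0$ has probability at most $L^2e^{-2\kappa L}\le1/8$, and $N=L^2$ has probability at least $1/2$. It follows that $Z_\vartheta(\beta)\ge Z_0(\beta)/2$, and so

$$\tfrac12e^{-\beta E(0)}\le Z_\vartheta(\beta)\le e^{-(\beta-1)E(\vartheta)}Z_0(1).$$

Comparison with the ideal gas gives $\ln Z_0(1)\le C_hL^2$, and localized trial orbitals give $E(0)\le CL^2$. Therefore $E(\vartheta)-E(0)\le C_hL^2/(\beta-1)$, which proves (d). ∎

**8. Proof of Theorem 2.** Constants now depend only on $b$. We may assume that $h$ is small and $L$ is large, since otherwise Eq. (6) is trivial. We drop the constant interaction of each particle with its own images. Call a probability *negligible* if it is at most $Ce^{-c'/h}$.

The ground state $\Psi$ is positive and translation invariant. It minimizes the energy among all wave functions, symmetric or not. For bounded Lipschitz $\chi$,

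$$\langle\chi\Psi|H-E_N|\chi\Psi\rangle=h^2\langle|\nabla\chi|^2\rangle,$$

where averages refer to $\Psi^2$. Modifying the trial state $\chi\Psi$ will give inequalities of the form

$$\langle\chi^2\mathcal G\rangle\le h^2\langle|\nabla\chi|^2\rangle\quad\text{for all }\chi.\tag{S16}$$

We use these through an Agmon estimate [18]. Suppose that $\mathcal G\ge1/C$ where $f>0$, and $|\nabla f|\le C$ where $0<f<1$. Let $\bar f$ be $f$ truncated to $[0,1]$, and take $\chi=e^{c'\bar f/h}-1$. Then (S16) gives $\langle\chi^2\rangle\le Cc'^2(\langle\chi^2\rangle+1)$, so $\langle\chi^2\rangle\le1$ for small $c'$. Hence the event $f\ge1$ is negligible.

*Large interaction energies.* Translate particle 1 by a vector $s$ in $\chi\Psi$. The kinetic energy is unchanged, so (S16) holds with $\mathcal G$ equal to the decrease in potential energy. Averaging $s$ over the torus gives $\mathcal G=V_1-\bar v$. Here $V_1=\sum_{l\ne1}v_L(x_1-x_l)$ and $\bar v\le\rho_0\int v=2\pi\rho_0/b$.

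Where $V_1\le\bar v+3$, no neighbor is closer than some fixed $r_1>0$. Derivatives of $v$ of order $k\le2$ are bounded by $Cv/r^k$, so the first and second derivatives of $V_1$ are bounded there. Taking $f=V_1-\bar v-1$ shows that $V_1\ge\bar v+2$ is negligible. Call a particle with such an energy *hot*.

*Unbalanced forces.* Fix $f_0>0$, and let $\mathcal F$ be a Cartesian component, of either sign, of the force on particle 1. Take

$$f=\min(\mathcal F/f_0-1,\ \bar v+3-V_1).$$

On $f>0$, a small fixed translation along that component gains at least $|s|f_0-C|s|^2>0$. Together with the previous bound, this shows that a force exceeding any fixed positive threshold is negligible.

*Voids.* Add a particle to $\chi\Psi$ in a fixed, smooth, compactly supported orbital $\zeta$ centered at $x$. This gives (S16) with

$$\mathcal G=E_{N+1}-E_N-Ch^2-\Phi_x,\qquad\Phi_x=\sum_l(v_L*\zeta^2)(x_l-x).$$

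Summing the $N$-particle Hamiltonians over all $N$-element subsets of $N+1$ particles gives $(N+1)E_N\le NE_{N+1}$, because $v\ge0$. Dividing the torus into at most $N/2$ tiles of bounded diameter shows that $E_N/N\ge\mu_1$ for a constant $\mu_1>0$. So $E_{N+1}-E_N\ge\mu_1$.

Since $|\nabla\Phi_x|\le C\Phi_x$, the choice $f=2-4\Phi_x/\mu_1$ shows that $\Phi_x\le\mu_1/4$ is negligible. By Markov's inequality, hot particles contribute more than $\mu_1/8$ to $\Phi_x$ with negligible probability. The other particles are $r_1$-separated, so those beyond a large fixed radius $R$ contribute at most $C/R<\mu_1/8$. An empty disc of radius $R$ about $x$ is therefore negligible.

*The condensate.* Let $\mathcal A$ be the area of the torus, and let $X$ denote $N-1$ positions. Then

$$\frac{N_0}N=\int\sqrt{P_1P_2}\;dx\,dy\,dX,\qquad P_1=\frac{\Psi(x,X)^2}{\mathcal A},\quad P_2=\frac{\Psi(y,X)^2}{\mathcal A}.$$

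Both $P_1$ and $P_2$ are probability densities. Put $4f_1=\min_{0<r\le R}|v'(r)|>0$, and call a particle *unbalanced* if the force on it is at least $f_1$.

Suppose $|x-y|>R'$, with $R'$ a large constant. The force on a particle of $X$ within $R$ of $x$ then differs by at least $2f_1$ between $(x,X)$ and $(y,X)$. That particle is unbalanced in one of the two configurations. The domain of integration is thus covered by three sets.

- The set $|x-y|\le R'$ has probability at most $C/N$ under both densities.

- The set where $(x,X)$ has an unbalanced particle within $R$ of $x$ is negligible under $P_1$. Indeed, each unbalanced particle has at most $C$ neighbors within $R$ that are not hot.

- The set where, in $(y,X)$, the disc of radius $R$ about $x$ is empty or contains an unbalanced particle is negligible under $P_2$. Under that density $x$ is uniform and independent of the particles.

The Cauchy-Schwarz inequality on each set gives Eq. (6). ∎
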